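\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Construction}[Theorem]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\cc}{c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HH}{\mathrm{H}}

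\title[Locally Constant Fibrations without Projectivity]
{Locally Constant Fibrations \& Nef Anti-Canonical Bundles without Projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"uller proved that a locally constant fibration over a $K$-trivial variety inherits a nef anti-canonical bundle from its fibre, provided that the total space is projective. We remove this proviso. The fibre may be any compact complex manifold, the monodromy is arbitrary, and the base may be any compact K\"ahler manifold with nef anti-canonical bundle. The total space then need not be K\"ahler. It even suffices that the relative tangent sequence splits. We also determine over which non-K\"ahler bases with amenable fundamental group the relative statement holds. Finally, a $q$-Painlev\'e equation shows that the converse structure theorem fails for non-K\"ahler total spaces.
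\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of compact K\"ahler manifolds with nef anti-canonical bundle, begun by Demailly--Peternell--Schneider \cite{DPS93, DPS94}, has led to a complete structure theorem. By Cao and Cao--H\"oring \cite{Cao19, CH19} in the projective case, and by Matsumura--Wang--Wu--Zhang \cite{MWWZ25} in general, such a manifold is a \emph{locally constant fibration}
\begin{equation}\label{eq:suspension}
X = (\widetilde{Y}\times F)/\pi_1(Y) \longrightarrow Y
\end{equation}
with $\cc_1(Y)=0$ and $F$ rationally connected. Here $\widetilde Y$ is the universal cover of $Y$, and $\pi_1(Y)$ acts on $F$ through a homomorphism $\rho\colon \pi_1(Y)\to\Aut(F)$.

M\"uller asked which fibrations \eqref{eq:suspension} really occur. Suppose that $Y$ and $F$ as above are projective and that $-K_F$ is nef. Extending partial results of Ejiri--Iwai--Matsumura \cite{EIM23}, he showed that $X$ is projective exactly when $\rho$ has finite image in $\Aut(F)/\Aut^0(F)$, and that \emph{in this case} $-K_X$ is nef \cite[Theorem 1.1]{Mul22}. For all other $\rho$ the manifold $X$ is not even K\"ahler, see Example \ref{ex:nonKahler}. Nefness still makes sense on $X$: following \cite{DPS94}, one asks for smooth metrics whose curvature has arbitrarily small negative part. Our main result says that no condition on $\rho$ is needed, and that most of the conditions on $F$ and $Y$ can be dropped as well.

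\begin{Theorem}\label{thm:main}
Let $Y$ be a compact K\"ahler manifold such that $-K_Y$ is nef, and let $F$ be any compact complex manifold.
\begin{itemize}
\item[(1)] Let $\rho\colon\pi_1(Y)\to\Aut(F)$ be any homomorphism and define $X$ by \eqref{eq:suspension}. Then $-K_X$ is nef if and only if $-K_F$ is nef.
\item[(2)] More generally, the same equivalence holds for every proper holomorphic submersion $f\colon X\to Y$ with fibre $F$ for which
\begin{equation}\label{eq:tangent}
0\to\cT_{X/Y}\to\cT_X\to f^*\cT_Y\to 0
\end{equation}
splits holomorphically.
\end{itemize}
\end{Theorem}

Products show that the nefness of $-K_Y$ cannot be omitted, so among K\"ahler bases the range of Theorem \ref{thm:main} is optimal. There are analogues for singular pairs (Theorem \ref{thm:pairs}) and for nef tangent bundles (Proposition \ref{prop:tangent}).

The proof in \cite{Mul22} starts from a $\rho$-invariant ample line bundle on $F$ and uses the numerical flatness of direct images. In our situation $\rho$ need not preserve a K\"ahler class, and nefness cannot be tested on curves. We use instead that $\pi_1(Y)$ is amenable, through the following statement.

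\begin{Theorem}\label{thm:introAmenable}\emph{(c.f.\ Theorem \ref{thm:amenable})}
Let $Y$ be a compact K\"ahler manifold. Suppose that $\pi_1(Y)$ acts, through an amenable quotient, on a compact complex space $F$ and compatibly on a nef line bundle $L$ on $F$. Then the line bundle $(\widetilde Y\times L)/\pi_1(Y)$ on $(\widetilde Y\times F)/\pi_1(Y)$ is nef.
\end{Theorem}

Amenability provides an invariant positive current in $\cc_1(L)$, and Hodge theory on $Y$ turns it into a singular metric on the total space. The Lelong level sets of the current are again invariant, so the argument can be repeated on them. A criterion of P\u{a}un \cite{Pau98} then produces smooth metrics.

Theorem \ref{thm:introAmenable} is false without amenability, by \cite[Example 5.5]{Mul22}. The K\"ahler assumption on $Y$ cannot be dropped either, and we can say exactly how much of it is needed.

\begin{Theorem}\label{thm:base}
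Let $Y$ be a compact complex manifold with amenable fundamental group. The following are equivalent:
\begin{itemize}
\item[(1)] $-K_{X/Y}$ is nef for every fibration \eqref{eq:suspension} whose fibre is a compact complex manifold with nef anti-canonical bundle;
\item[(2)] the same holds whenever the fibre is a projective space;
\item[(3)] every connected finite \'etale cover $Y'$ of $Y$ satisfies
\[
b_1(Y') = 2\dim_\C\{\alpha\in \HH^0(Y',\Omega^1_{Y'}) \mid d\alpha=0\}.
\]
\end{itemize}
\end{Theorem}

In view of Theorem \ref{thm:main} one might hope that the structure theorem also survives for non-K\"ahler total spaces, at least for smooth families of rationally connected varieties. It does not.

\begin{Theorem}\label{thm:painleve}
For every elliptic curve $E$ there are a compact complex threefold $X$ with $-K_X$ nef and a submersion $f\colon X\to E$ whose fibres are projective rational surfaces, such that $f$ is not a fibre bundle over any non-empty open subset of $E$.
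\end{Theorem}

Section \ref{sec:prelim} contains the nefness criterion and the input from Hodge theory. Theorem \ref{thm:introAmenable} is proved in Section \ref{sec:amenable}, and Section \ref{sec:connections} deals with connections which are not flat. We deduce Theorems \ref{thm:main} and \ref{thm:base} in Section \ref{sec:positivity}, and construct the threefold of Theorem \ref{thm:painleve} in Section \ref{sec:painleve}.

Two recent preprints enter the proofs. We use \cite{MWWZ25} in Section \ref{sec:connections} when $Y$ is non-projective and $\cc_1(Y)\neq0$, and \cite{GSS26} for singular bases. Theorem \ref{thm:main}(1) and Theorems \ref{thm:introAmenable}--\ref{thm:painleve} depend on neither.

Complex spaces are assumed to be reduced. Compact manifolds are connected unless they arise as resolutions or covers.

\section{Preliminary results}\label{sec:prelim}

\subsection{Nef Line Bundles on Compact Complex Spaces}

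We write a metric on a line bundle additively, in terms of its local weights $\phi$, so that its curvature is $dd^c\phi$. A line bundle on a compact manifold is \emph{pseudo-effective} if it has a singular metric with plurisubharmonic (psh) weights.

Let $X$ be a compact complex space. Patching the Euclidean forms of finitely many local embeddings by a partition of unity gives a form $\omega$ which is positive on every Zariski tangent space $T_xX$. For a smooth metric $\phi$ we write $dd^c\phi>-\varepsilon\omega$ if, near each $x\in X$, the weight has a smooth extension to a local embedding which satisfies this inequality on $T_xX$. This does not depend on the embedding. After adding a large multiple of $\sum|g_k|^2$, where the $g_k$ generate the ideal of $X$, the extension satisfies the inequality on a whole neighbourhood of $x$ in the ambient space.

\begin{Definition}
A line bundle on $X$ is \emph{nef} if for every $\varepsilon>0$ it has a smooth metric $\phi$ with $dd^c\phi>-\varepsilon\omega$.
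\end{Definition}

Pull-backs and tensor products of nef line bundles are nef. On projective manifolds this is the usual notion \cite{DPS94}.

For a closed positive $(1,1)$-current $T$ on a manifold and $c>0$, let $E_c(T)$ be the set of points where the Lelong number of $T$ is at least $c$. It is a nowhere dense analytic subset \cite{Siu74}.

\begin{Theorem}\label{thm:regularisation}\emph{(Demailly \cite{Dem92}, see \cite[Theorem 3.2]{DP04})}
Let $(X,\omega)$ be a compact Hermitian manifold and let $L$ carry a psh metric with curvature $T$. For every $\varepsilon>0$ there are $c>0$, an analytic subset $Z\subseteq E_c(T)$ and a singular metric $\phi$ on $L$ with $dd^c\phi\geq-\varepsilon\omega$ which is smooth outside $Z$ and has logarithmic poles along $Z$.
\end{Theorem}

We also use the following standard compactness property. For a smooth real $(1,1)$-form $\theta$ on a compact manifold, the quasi-psh functions $\varphi$ with $\theta+dd^c\varphi\geq0$ and $\sup\varphi=0$ form a compact subset of $L^1$.

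\begin{Lemma}\label{lem:psef}
Let $j\colon V\to X$ be a holomorphic map of compact complex manifolds and let $L$ be a line bundle on $X$.
\begin{itemize}
\item[(1)] If $L$ is nef, then it is pseudo-effective.
\item[(2)] If $L$ has a psh metric with curvature $T$ such that $j(V)\not\subseteq E_c(T)$ for every $c>0$, then $j^*L$ is pseudo-effective.
\item[(3)] If $j$ is surjective and generically finite and $j^*L$ is pseudo-effective, then so is $L$.
\end{itemize}
\end{Lemma}

\begin{proof}
By compactness, a line bundle which has singular metrics of curvature $\geq-\varepsilon\omega$ for all $\varepsilon>0$ is pseudo-effective. This gives (1). It also gives (2), since the metrics of Theorem \ref{thm:regularisation} are not identically $-\infty$ on $j(V)$ and can be pulled back. For (3), let $\phi_0$ be a smooth metric on $L$. If $j^*\phi_0+\varphi$ is psh, then $\phi_0+(\deg j)^{-1}j_*\varphi$ has positive curvature current.
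\end{proof}

The next criterion is due to P\u{a}un \cite{Pau98}; see also \cite[Proposition 3.3]{DP04} and, for singular spaces, \cite[Theorem 2.36]{DHP24}. We recall the gluing argument, because we need the statement on spaces which are neither normal nor K\"ahler.

\begin{Proposition}\label{prop:paun}
A line bundle $L$ on a compact complex space $X$ is nef if and only if $s^*L$ is pseudo-effective for every holomorphic map $s\colon W\to X$ from a compact complex manifold.
\end{Proposition}

\begin{proof}
Necessity follows from Lemma \ref{lem:psef}(1). We prove sufficiency by induction on $\dim X$, the case of dimension zero being trivial.

Let $\mu\colon\widehat X\to X$ be a resolution by blow-ups, with exceptional divisor $\mu^{-1}(Z_0)$ for a nowhere dense analytic subset $Z_0$. There is an effective divisor with support $\mu^{-1}(Z_0)$ whose negative is $\mu$-ample. Let $\kappa$ be the logarithm of a suitable norm of its canonical section. Then $C\mu^*\omega+dd^c\kappa\geq\widehat\omega$ outside $\mu^{-1}(Z_0)$, for some $C>0$ and some Hermitian form $\widehat\omega$ on $\widehat X$.

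Fix $\varepsilon>0$. By assumption $\mu^*L$ is pseudo-effective on every component of $\widehat X$. Theorem \ref{thm:regularisation} gives a metric $\widehat\phi$ on it with $dd^c\widehat\phi\geq-\varepsilon\widehat\omega$ and polar set $\widehat Z$. Put $Z:=Z_0\cup\mu(\widehat Z)$. Then $\widehat\phi+\varepsilon\kappa$ defines a smooth metric $\phi$ on $L|_{X\setminus Z}$, which tends to $-\infty$ along $Z$ and satisfies $dd^c\phi\geq-C\varepsilon\omega$.

By induction $L|_Z$ has a smooth metric of curvature $>-\varepsilon\omega$. As explained above, it extends locally to $X$ with the same bound. So there are finitely many open sets $U_i'\Subset U_i\subseteq X$ with $Z\subseteq\bigcup U_i'$, and such extensions $\psi_i$ defined near $\overline{U_i}$. Choose smooth functions $\tau_i$ with compact support in $U_i$ and equal to $1$ on $U'_i$. For small $\eta>0$ the metrics $\psi_i+\eta\tau_i$ have curvature $>-2\varepsilon\omega$. On a small neighbourhood $U\subseteq\bigcup U'_i$ of $Z$ we have $|\psi_i-\psi_k|<\eta/3$ on all overlaps. Hence, near $U\cap\partial U_i$, the metric $\psi_i+\eta\tau_i$ lies at least $2\eta/3$ below one of the others. A regularised maximum of these metrics is therefore a smooth metric $\psi$ on $L|_U$ of curvature $>-2\varepsilon\omega$.

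Finally choose a neighbourhood $U'\Subset U$ of $Z$, and a constant $B$ such that $\psi-B<\phi-2$ near $\partial U'$. Take a regularised maximum of $\phi$ and $\psi-B$ on $U'$, and $\phi$ elsewhere. This is a smooth metric on $L$ of curvature $>-(C+2)\varepsilon\omega$, and $C$ does not depend on $\varepsilon$.
\end{proof}

Together with Lemma \ref{lem:psef}(3), this shows that nefness may be checked on a finite \'etale cover.

\subsection{Amenable Groups and Principal Bundles}

An abstract group is \emph{amenable} if each of its actions by continuous affine maps on a non-empty compact convex subset of a locally convex space has a fixed point. Virtually solvable groups and finitely generated groups of subexponential growth are amenable. So are subgroups and quotients of amenable groups.

Let $G$ be a complex Lie group, possibly disconnected or discrete, and let $P\to Y$ be a holomorphic principal $G$-bundle. If $G$ acts holomorphically on a complex space $F$, we write $P\times^GF$ for the quotient of $P\times F$ by $(p,x)\sim(pg^{-1},gx)$. A $G$-linearised line bundle $L$ on $F$ induces the line bundle
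\[
L_P:=P\times^GL\quad\text{on}\quad P\times^GF.
\]
For example, if $F$ and $Y$ are smooth and $X=P\times^GF$, then $(-K_F)_P=-K_{X/Y}$. The fibration \eqref{eq:suspension} is the case $G=\pi_1(Y)$, $P=\widetilde Y$.

We call a function \emph{pluriharmonic} if it is locally the real part of a holomorphic function.

\begin{Definition}
The bundle $P$ has \emph{property} (PH) if, for every open subgroup $G'\subseteq G$ of finite index and every continuous homomorphism $\chi\colon G'\to\R$, there is a pluriharmonic function $u\colon P\to\R$ with
\begin{equation}\label{eq:PH}
u(pg)=u(p)+\chi(g)\qquad\text{for all } p\in P,\ g\in G'.
\end{equation}
\end{Definition}

Property (PH) is preserved by pull-back along holomorphic maps to $Y$. It also passes to the $G'$-bundle $P\to P/G'$ for every $G'$ as above.

\begin{Lemma}\label{lem:PH}
The bundle $P\to Y$ has property \emph{(PH)} in each of the following cases:
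\begin{itemize}
\item[(1)] $Y$ is a compact K\"ahler manifold and $P$ has a holomorphic connection;
\item[(2)] $Y$ is a normal compact K\"ahler space and $G$ is discrete.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) Let $A$ be the connection form, a holomorphic $1$-form on $P$ with values in the Lie algebra $\mathfrak g$. Given $G'$ and $\chi$, put $Y':=P/G'$. This is a finite \'etale cover of $Y$, hence K\"ahler. The homomorphism $\chi$ is smooth, and $\lambda:=\partial\chi|_{1}\colon\mathfrak g\to\C$ is complex linear and invariant under the adjoint action of $G'$. A partition of unity on $Y'$ gives a smooth function $v\colon P\to\R$ satisfying \eqref{eq:PH}. The $(1,0)$-form $\beta:=\partial v-\lambda\circ A$ is $G'$-invariant and vanishes on vertical vectors, so it descends to $Y'$. Since $A$ is holomorphic,
\[
i\partial\bar\partial v=-i\bar\partial\beta
\]
is a real, closed and $\bar\partial$-exact form on $Y'$. By the $\partial\bar\partial$-lemma it equals $i\partial\bar\partial w$ for a real function $w$ on $Y'$. Take $u:=v-w$.

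(2) Let $\pi\colon\widehat P\to P$ be the base change of a K\"ahler resolution of $Y$. By (1), with $\mathfrak g=0$, there is a pluriharmonic function $\widehat u$ on $\widehat P$ satisfying \eqref{eq:PH}. It is constant on each fibre $N$ of $\pi$, since $N$ is compact and connected. For $z\in N$ let $h_z$ be the holomorphic germ with $\operatorname{Re}h_z=\widehat u$ and $\operatorname{Im}h_z(z)=0$. By the open mapping theorem $h_z$ is constant on $N$ near $z$. Hence these germs glue to a holomorphic function on a neighbourhood of $N$, which descends to $P$ by normality. Thus $\widehat u$ descends to a pluriharmonic function on $P$.
\end{proof}

\section{Amenable Structure Groups and Nefness}\label{sec:amenable}

In this section we prove the following result. By Lemma \ref{lem:PH} it contains Theorem \ref{thm:introAmenable}.

\begin{Theorem}\label{thm:amenable}
Let $G$ be a complex Lie group which is amenable as an abstract group, and let $P\to Y$ be a principal $G$-bundle with property \emph{(PH)} over a compact complex space. Let $G$ act holomorphically on a compact complex space $F$, and let $L$ be a $G$-linearised line bundle on $F$. If $L$ is nef, then $L_P$ is nef on $X:=P\times^GF$.
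\end{Theorem}

The proof has two steps:
\begin{itemize}
\item[(1)] We construct a psh metric on $L_P$ whose singularities come from $G$-invariant subsets of $F$.
\item[(2)] Given a map $W\to X$, we apply (1) to the smallest invariant subvariety of $F$ through which the map factors. This verifies P\u{a}un's criterion.
\end{itemize}

\subsection{Step 1: An Invariant Singular Metric}

\begin{Proposition}\label{prop:invariant}
Let $G$ and $P\to Y$ be as in Theorem \ref{thm:amenable}. Assume that $Y$ and $F$ are compact manifolds and that the $G$-linearised line bundle $L$ is pseudo-effective. Then there are a $G$-invariant closed positive current $T$ on $F$ and a psh metric on $L_P$ whose curvature $T_P$ satisfies
\[
E_c(T_P)=P\times^GE_c(T)\qquad\text{for all }c>0.
\]
\end{Proposition}

\begin{proof}
The curvature currents of the psh metrics on $L$ form a non-empty convex set. It is weakly compact, by the compactness property recalled in Section \ref{sec:prelim}. The group $G$ acts on it by continuous affine maps, so it fixes some $T=dd^c\phi$.

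For $g\in G$ the function $g^*\phi-\phi$ is pluriharmonic on $F$, hence equal to a constant $\chi(g)$. Clearly $\chi\colon G\to\R$ is a homomorphism. To see that it is continuous, write $\phi=\phi_0+\varphi$ with $\phi_0$ smooth, and fix a smooth volume form $dV$ of mass one. Then
\[
\chi(g)=\int_F(g^*\phi_0-\phi_0)\,dV+\int_F\varphi\,(g_*dV-dV),
\]
and the right hand side is continuous in $g$ because $\varphi\in L^1$.

Choose a pluriharmonic function $u$ as in \eqref{eq:PH}. The psh metric $\phi(x)+u(p)$ on the pull-back of $L$ to $P\times F$ is invariant under $(p,x)\mapsto(pg^{-1},gx)$, so it descends to $L_P$. In the trivialisation $U\times F$ given by a local section of $P$ its curvature is $pr_F^*T$. The description of the Lelong level sets follows.
\end{proof}

\subsection{Step 2: Conclusion of the Proof}

Let $s\colon W\to X$ be a holomorphic map from a compact manifold. By Proposition \ref{prop:paun} it suffices to show that $s^*L_P$ is pseudo-effective.

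Let $P_W$ be the pull-back of $P$ along $W\to X\to Y$. The map $s$ corresponds to a holomorphic map
\[
\sigma\colon P_W\to F,\qquad\sigma(pg)=g^{-1}\sigma(p).
\]
Fix a connected component $P^0$ of $P_W$. Call a closed analytic subset of $F$ \emph{admissible} if it contains $\sigma(P^0)$ and is invariant under an open subgroup of finite index in $G$. The set $F$ is admissible. Let $Z$ be an admissible set of minimal dimension. The connected manifold $P^0$ is mapped into one irreducible component of $Z$, and this component is again admissible. So we may assume that $Z$ is irreducible. Let $G'$ be an open subgroup of finite index which preserves $Z$.

Put $P':=P^0\cdot G'$ and $W':=P'/G'$. Then $W'$ is a connected finite \'etale cover of $W$, and $P'\to W'$ is a principal $G'$-bundle with property (PH). As $\sigma(P')\subseteq Z$, the map $\sigma$ defines a section $s'$ of $P'\times^{G'}Z\to W'$.

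Let $\mu\colon\widehat Z\to Z$ be the canonical resolution \cite{BM97, Wlo09}. It is an isomorphism over $Z_{\mathrm{reg}}$. It is a composition of blow-ups whose centres are invariant under all automorphisms, so the action of $G'$ lifts holomorphically to $\widehat Z$. Consider the compact manifold
\[
\widehat X:=P'\times^{G'}\widehat Z.
\]
The singular locus of $Z$ is $G'$-invariant, so by minimality it does not contain $\sigma(P^0)$. Hence $s'(W')$ has a strict transform $V\subseteq\widehat X$, which is irreducible and maps bimeromorphically onto $W'$.

The line bundle $\mu^*(L|_Z)$ is nef, hence pseudo-effective, and $G'$ is amenable. Proposition \ref{prop:invariant} gives a $G'$-invariant current $T$ on $\widehat Z$ and a psh metric on $\widehat L:=(\mu^*(L|_Z))_{P'}$ with Lelong level sets $P'\times^{G'}E_c(T)$. None of these sets contains $V$. Indeed, otherwise $\sigma(P^0)\subseteq\mu(E_c(T))$, and $\mu(E_c(T))$ would be an admissible set of dimension less than $\dim Z$.

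Let $\widehat V\to V$ be a resolution. By Lemma \ref{lem:psef}(2) the pull-back of $\widehat L$ to $\widehat V$ is pseudo-effective. This bundle is also the pull-back of $s^*L_P$ under the generically finite surjection $\widehat V\to W'\to W$. By Lemma \ref{lem:psef}(3), $s^*L_P$ is pseudo-effective. This proves Theorem \ref{thm:amenable}. \qed

\section{Holomorphic Connections and Solvable Structure Groups}\label{sec:connections}

The holonomy of a connection which is not flat can be non-amenable, even over a torus. We show that the connection can be replaced by one with solvable holonomy. This section is not needed for Theorem \ref{thm:main}(1).

\begin{Proposition}\label{prop:solvable}
Let $Y$ be a compact K\"ahler manifold with $-K_Y$ nef, let $G$ be any complex Lie group, and let $P\to Y$ be a principal $G$-bundle with a holomorphic connection. After pull-back to a finite \'etale cover of $Y$, there are a solvable complex Lie group $H$, a holomorphic homomorphism $H\to G$ and a principal $H$-bundle $Q$ with a holomorphic connection such that $P\cong Q\times^HG$.
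\end{Proposition}

Since $L_P=L_Q$ on this cover, Theorem \ref{thm:amenable} and Lemma \ref{lem:PH}(1) yield:

\begin{Corollary}\label{cor:connection}
In the situation of Proposition \ref{prop:solvable}, let $L$ be a nef $G$-linearised line bundle on a compact complex space with a holomorphic $G$-action. Then $L_P$ is nef.
\end{Corollary}

We regard a connection as a splitting $v\mapsto\widetilde v$ of the Atiyah sequence
\[
0\to\ad(P)\to\At(P)\to\cT_Y\to0,
\]
where $\At(P)$ is the sheaf of $G$-invariant holomorphic vector fields on $P$. Its curvature is $\Omega(v,w)=[\widetilde v,\widetilde w]-\widetilde{[v,w]}$, and it induces the connection $\nabla_v\eta=[\widetilde v,\eta]$ on $\ad(P)$.

\subsection{Step 1: Descent to a $K$-trivial Base}

After a finite \'etale cover there is a submersion $\pi\colon Y\to Y_0$, with rationally connected fibres, onto a compact K\"ahler manifold with $\cc_1(Y_0)=0$. This is \cite[Theorem 1.4]{CH19} for projective $Y$ and \cite[Corollary 1.6]{MWWZ25} in general. We claim that $P$ and its connection are pulled back from $Y_0$.

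We may assume that the fibres have positive dimension. Every point of a fibre lies on a rational curve $c\colon\mP^1\to Y$ which is very free in that fibre \cite[Theorem IV.3.9]{Kol96}. Then $c^*\cT_{Y/Y_0}$ is ample and $c^*\cT_Y$ is nef, so their tensor product is ample. On the other hand $c^*\ad(P)$ has a holomorphic connection and is therefore trivial. It follows that
\[
\Omega\colon\cT_{Y/Y_0}\otimes\cT_Y\to\ad(P)
\]
vanishes along $c$, and hence everywhere.

In particular the connection is flat on the fibres of $\pi$, which are simply connected. The parallel sections of $P$ over the fibres thus form a principal $G$-bundle $P_0\to Y_0$ with $P=\pi^*P_0$. For $v\in\cT_{Y/Y_0}$ the connection form $A$ satisfies $\iota_{\widetilde v}A=0$, and also $\iota_{\widetilde v}dA=0$ because $\Omega(v,\cdot)=0$. So $A$ descends to $P_0$, which proves the claim.

\subsection{Step 2: Modifying the Connection}

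By Step 1 and the Beauville--Bogomolov decomposition \cite{Bea83} we may assume that $Y=T\times S$. Here $T$ is a complex torus and $S$ is a simply connected compact K\"ahler manifold with $\cc_1(S)=0$. In particular $S$ has no non-zero holomorphic $1$-forms or vector fields. By Biswas--Dumitrescu \cite[Theorem 6.2]{BD19}, every vector bundle with a holomorphic connection on $S$ is the trivial bundle with the trivial connection. We apply this to $(\ad(P),\nabla)$ on the slices $\{t\}\times S$ and obtain:
\begin{itemize}
\item[(a)] global holomorphic sections of $\ad(P)$ are parallel along $S$;
\item[(b)] $\Omega(\cT_S,\cT_S)$ lies in the bundle of centres $\mathfrak z\subseteq\ad(P)$;
\item[(c)] $\Omega(\cT_T,\cT_S)=0$, because $\Omega^1_S\otimes\ad(P)$ has no sections on a slice.
\end{itemize}
These statements hold for every holomorphic connection in $P$.

In the torus direction we use that bundles with a connection are homogeneous, an observation going back to Matsushima \cite{Mat59}. The finite-dimensional Lie algebra $\mathfrak a:=\HH^0(Y,\At(P))$ maps to the abelian Lie algebra $\HH^0(Y,\cT_Y)=\HH^0(T,\cT_T)$, and the connection shows that this map is onto. A Levi factor of $\mathfrak a$ maps to zero, so the solvable radical $\mathfrak r\subseteq\mathfrak a$ also maps onto $\HH^0(T,\cT_T)$. Lift a basis $\partial_1,\dots,\partial_n$ of this space to $\xi_1,\dots,\xi_n\in\mathfrak r$. Define a new holomorphic connection by $\widetilde\partial_i:=\xi_i$, keeping the old lifts on $\cT_S$. From now on $\nabla$ and $\Omega$ refer to this connection.

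\subsection{Step 3: Conclusion of the Proof}

Put $\mathfrak r_0:=\mathfrak r\cap\HH^0(Y,\ad(P))$, and let $\mathfrak h\subseteq\ad(P)$ be the $\cO_Y$-submodule generated by $\mathfrak r_0$ and $\mathfrak z$. It is stable under $\nabla$: this follows from (a), from $[\xi_i,\mathfrak r_0]\subseteq\mathfrak r_0$, and from the fact that $\mathfrak z$ is parallel. Hence $\mathfrak h$ is a subbundle. Each of its fibres is the sum of the centre and a homomorphic image of $\mathfrak r_0$, so it is a solvable Lie algebra. Moreover $\Omega$ takes values in $\mathfrak h$, by (b), (c) and $\Omega(\partial_i,\partial_j)=[\xi_i,\xi_j]\in\mathfrak r_0$.

Consequently $\mathfrak h$ and the horizontal vectors span an involutive $G$-invariant holomorphic distribution on $P$. Let $Q$ be a leaf and put $H:=\{g\in G\mid Qg=Q\}$. As in the reduction theorem for holonomy \cite[Section II.7]{KN63}, $H$ is an immersed complex Lie subgroup whose Lie algebra is isomorphic to a fibre of $\mathfrak h$, and $Q\to Y$ is a principal $H$-bundle to which the connection restricts. Its identity component $H^0$ is solvable. Since $Q$ is connected, $H/H^0$ is a quotient of the abelian group $\pi_1(Y)$. So $H$ is solvable, and Proposition \ref{prop:solvable} is proved. \qed

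\section{Positivity of the Total Space}\label{sec:positivity}

\subsection{Spaces with Nef Anti-Canonical Bundle}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $-K_X$ is nef, then so is $-K_F=-K_X|_F$. Conversely, assume that $-K_F$ is nef. Since $-K_X=-K_{X/Y}+f^*(-K_Y)$, it is enough to show that $-K_{X/Y}$ is nef.

(1) The fundamental group of a compact K\"ahler manifold with nef anti-canonical bundle has subexponential growth \cite[Theorem 1]{DPS93}. So $\pi_1(Y)$ is amenable, and Theorem \ref{thm:introAmenable} applies to $L=-K_F$ with its natural linearisation.

(2) The splitting lifts local coordinate vector fields on $Y$ to holomorphic vector fields on $X$, and their flows trivialise $f$ locally. Thus $X=P\times^GF$ for a principal bundle $P$ under the complex Lie group $G=\Aut(F)$. The direct image of \eqref{eq:tangent} is the Atiyah sequence of $P$ \cite[Proposition 4.8]{Mul22}, so $P$ has a holomorphic connection. By Corollary \ref{cor:connection}, $-K_{X/Y}=(-K_F)_P$ is nef.
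\end{proof}

\begin{Example}\label{ex:nonKahler}
A K\"ahler class on the manifold \eqref{eq:suspension} restricts to a $\rho$-invariant K\"ahler class on $F$. The stabiliser of such a class in $\Aut(F)$ has finitely many components \cite{Lie78}. Hence $X$ is not K\"ahler if $\rho$ has infinite image in $\Aut(F)/\Aut^0(F)$. This already happens for threefolds with rational fibres. Let $Y$ be an elliptic curve, let $F$ be the blow-up of $\mP^2$ in the base points of a general pencil of cubics, and let $\rho$ be any non-trivial homomorphism to the Mordell--Weil group $\Z^8\subseteq\Aut(F)$.

Item (2) of Theorem \ref{thm:main} covers more fibrations than item (1). For instance, the elliptic fibration of the Iwasawa manifold has a split tangent sequence but is not locally constant.
\end{Example}

The next result removes the projectivity assumptions from \cite[Theorem 5.1]{Mul22}, as well as the klt assumption on the fibre.

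\begin{Theorem}\label{thm:pairs}
Let $Y$ be a compact K\"ahler variety with klt singularities and $-K_Y$ nef. Let $F$ be a normal compact complex variety, and let $\Delta_F$ be a $\Q$-divisor on $F$ such that $-(K_F+\Delta_F)$ is $\Q$-Cartier and nef. For any $\rho\colon\pi_1(Y)\to\Aut(F,\Delta_F)$ put
\[
(X,\Delta):=(\widetilde Y\times F,\ pr_F^*\Delta_F)/\pi_1(Y).
\]
Then $-(K_X+\Delta)$ is nef.
\end{Theorem}

\begin{proof}
The fundamental group of such a variety $Y$ is virtually abelian by Guo--Song--Sturm \cite[Theorem 1.3]{GSS26}, who build on \cite{FGSW26}. The bundle $P=\widetilde Y$ has property (PH) by Lemma \ref{lem:PH}(2). For sufficiently divisible $m>0$ the line bundle $L:=\cO_F(-m(K_F+\Delta_F))$ is naturally linearised, and
\[
\cO_X(-m(K_X+\Delta))\cong L_P\otimes f^*\cO_Y(-mK_Y),
\]
since both sides are reflexive and agree on $X_{\mathrm{reg}}$. Now apply Theorem \ref{thm:amenable}.
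\end{proof}

For amenable monodromy the assumption on $-K_Y$ is necessary for each individual fibration.

\begin{Proposition}\label{prop:converse}
Let $Y$ be a compact K\"ahler manifold, let $F$ be a compact complex manifold and let $X$ be given by \eqref{eq:suspension}. Then $-K_Y$ and $-K_F$ are both nef if and only if $-K_X$ is nef and the image of $\rho$ is amenable.
\end{Proposition}

\begin{proof}
After Theorem \ref{thm:main} and its proof, it remains to show that $-K_Y$ is nef when $-K_X$ is nef and the image of $\rho$ is amenable. In this case $G=\pi_1(Y)$ preserves a probability measure $m$ on $F$.

Fix smooth metrics $\phi_Y$ on $-K_Y$ and $\phi_F$ on $-K_F$, and put $c_g:=g^*\phi_F-\phi_F$. Since $c_{gh}=h^*c_g+c_h$, the map $\chi(g):=\int_Fc_g\,dm$ is a homomorphism. Let $u$ be a pluriharmonic function on $P=\widetilde Y$ satisfying \eqref{eq:PH}.

Take a smooth metric on $-K_X$ of curvature $>-\varepsilon\omega_X$. On $P\times F$ it has the form $\phi_Y+\phi_F+w$, where $w(pg,x)=w(p,gx)+c_g(x)$. Hence
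\[
\phi_Y+\int_Fw(\cdot,x)\,dm(x)-u
\]
descends to a smooth metric on $-K_Y$. Its curvature is the $m$-average of the restrictions of the given curvature form to the slices $P\times\{x\}$. By compactness of $X$ there is a constant $C$ with $\omega_X\leq Cf^*\omega_Y$ on all these slices. So the average is at least $-C\varepsilon\omega_Y$.
\end{proof}

\begin{Remark}
We do not know whether the nefness of $-K_X$ alone forces the image of $\rho$ to be amenable when $X$ is not K\"ahler.
\end{Remark}

\subsection{Non-K\"ahler Bases}

\begin{proof}[Proof of Theorem \ref{thm:base}]
Put $G=\pi_1(Y)$ and $P=\widetilde Y$. Let $G'\subseteq G$ have finite index $d$ and put $Y'=P/G'$. By the maximum principle, $\alpha\mapsto[\operatorname{Re}\alpha]$ embeds the space of closed holomorphic $1$-forms on $Y'$ into $\HH^1(Y',\R)=\operatorname{Hom}(G',\R)$. A homomorphism $\chi$ lies in the image if and only if \eqref{eq:PH} has a pluriharmonic solution. Hence (3) is equivalent to property (PH) for $P$, and $(3)\Rightarrow(1)$ follows from Theorem \ref{thm:amenable}. The implication $(1)\Rightarrow(2)$ is trivial.

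Assume (2) and let $\chi\colon G'\to\R$ be a homomorphism. Let $R$ be the $d$-dimensional complex representation of $G$ induced from the character $e^\chi$. Let $F$ be the projective space of lines in $R\oplus R^*$. This representation has trivial determinant, so $-K_F\cong\cO_F(2d)$ equivariantly. It contains lines on which $G'$ acts by $e^{\chi}$ and by $e^{-\chi}$. These two points of $F$ are fixed by $G'$ and define two maps $Y'\to X$. The pull-backs of $-K_{X/Y}$ under them are the flat line bundles with characters $e^{\mp2d\chi}$.

By (2) both of these line bundles are nef, hence pseudo-effective. Write their psh metrics in flat frames on $P$ and divide by a positive constant. This gives psh functions $u_\pm$ on $P$ with $u_\pm(pg)=u_\pm(p)\pm\chi(g)$. The sum $u_++u_-$ descends to $Y'$ and is therefore constant. So $u_+$ is pluriharmonic, which proves (3).
\end{proof}

\begin{Example}
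Primary Kodaira surfaces and the Iwasawa manifold have trivial canonical bundle and nilpotent fundamental group. Every connected finite cover of the Iwasawa manifold has $b_1=4$ and two independent closed holomorphic $1$-forms. So the conclusion of Theorem \ref{thm:main}(1) holds over it. A primary Kodaira surface has $b_1=3$. The proof above, with $d=1$, gives a locally constant $\mP^1$-bundle over it whose anti-canonical bundle is not nef.
\end{Example}

\subsection{Manifolds with Nef Tangent Bundle}

A vector bundle $\mathcal E$ is nef if $\cO_{\mP(\mathcal E)}(1)$ is nef. This property passes to pull-backs, quotients, extensions and determinants \cite[Section 1]{DPS94}. The following extends \cite[Proposition 5.6]{Mul22}, which treats Fano fibres over abelian varieties.

\begin{Proposition}\label{prop:tangent}
Let $f\colon X\to Y$ be a proper holomorphic submersion onto a compact K\"ahler manifold, with connected fibre $F$, such that \eqref{eq:tangent} splits holomorphically. Then $\cT_X$ is nef if and only if $\cT_Y$ and $\cT_F$ are nef.
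\end{Proposition}

\begin{proof}
We have $\cT_X\cong\cT_{X/Y}\oplus f^*\cT_Y$. If $\cT_X$ is nef, then so are $\cT_F$ and $f^*\cT_Y$. Nefness of line bundles descends along surjective maps of compact complex manifolds \cite{Pau98}, so $\cT_Y$ is nef. Conversely, suppose that $\cT_Y$ and $\cT_F$ are nef. Then $-K_Y$ is nef. Write $X=P\times^GF$ as in the proof of Theorem \ref{thm:main}(2). Corollary \ref{cor:connection}, applied to $\cO_{\mP(\cT_F)}(1)$, shows that $\cT_{X/Y}=P\times^G\cT_F$ is nef. Hence so is $\cT_X$.
\end{proof}

\section{A Fibration which is not Locally Trivial}\label{sec:painleve}

We now prove Theorem \ref{thm:painleve}. The surfaces below are the spaces of initial conditions of a $q$-difference analogue of the first Painlev\'e equation and belong to Sakai's classification \cite{Sak01}. We describe them by toric models and elementary transformations, in the manner of Gross--Hacking--Keel \cite{GHK15}. What we add is that the quotient of the family by the Painlev\'e map has nef anti-canonical bundle.

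\begin{Construction}
Let $\overline S$ be the smooth projective toric surface whose fan has the rays
\[
(1,0),\ (0,1),\ (-1,1),\ (-2,1),\ (-1,0),\ (0,-1),\ (1,-2),\ (1,-1).
\]
Call them $v_0,\dots,v_7$, with indices modulo $8$. Let $D_i$ be the boundary curve of $v_i=(a,b)$; the torus coordinates $x$ and $y$ have orders $a$ and $b$ along it. The relation $v_{i-1}+v_{i+1}=-(D_i^2)v_i$ gives $D_i^2=-1$ for $i=0,1,3,6$ and $D_i^2=-2$ otherwise.

Choose $q$ with $0<|q|<1$ and $E\cong\C^*/q^{8\Z}$. For $t\in\C^*$ consider the points
\begin{align*}
p_0&=\{y=-1\}\in D_0, & p_3(t)&=\{xy^2=-t\}\in D_3,\\
p_1&=\{x=-1\}\in D_1, & p_6(t)&=\{x^2y=-t/q\}\in D_6.
\end{align*}
They define four disjoint sections of $\overline S\times\C^*\to\C^*$. Let $\mathcal S\to\C^*$ be the blow-up along these sections, and let $\mathcal D_i\subseteq\mathcal S$ be the strict transform of $D_i\times\C^*$. Each fibre $S_t$ is a smooth rational surface, on which the $\mathcal D_i$ cut out a cycle of eight $(-2)$-curves.
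\end{Construction}

\begin{Lemma}\label{lem:painleve}
The birational map
\[
\Phi(x,y,t)=(x',y',qt),\qquad x'=y,\quad y'=\frac{t(1+y)}{xy^2},
\]
is an automorphism of $\mathcal S$, and $\Phi(\mathcal D_i)=\mathcal D_{i+5}$.
\end{Lemma}

\begin{proof}
The functions $y$ on the source and $x'$ on the target define morphisms $\overline S\times\C^*\to\mP^1$, and $\Phi$ commutes with them.

Over $\mP^1\setminus\{-1,\infty\}$, the map $(x,y)\mapsto(x',y')$ is the monomial map $(y,x^{-1}y^{-2})$, followed by multiplication of the second coordinate by the unit $t(1+x')$. This monomial map sends $v_i$ to $v_{i+5}$ for $0\leq i\leq4$. Over $\mP^1\setminus\{-1,0\}$ it is the monomial map $(y,x^{-1}y^{-1})$, followed by multiplication by the unit $t(1+1/x')$. This monomial map sends $v_i$ to $v_{i+5}$ for $4\leq i\leq8$. Hence $\Phi$ is an isomorphism over $\mP^1\setminus\{-1\}$, and it permutes the boundary components as stated.

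Near $-1\in\mP^1$ both sides are trivial $\mP^1$-bundles, with fibre coordinates $x$ and $y'$. There $\Phi$ is the elementary transformation which blows up $p_0$ and contracts $\{y=-1\}$ to $p_1$. So $\Phi$ is an isomorphism from the blow-up of $\overline S\times\C^*$ along $p_0$ to the blow-up along $p_1$. Finally, the identities
\[
x'^2y'=\frac{t(1+y)}{x},\qquad x'y'^2=\frac{t^2(1+y^{-1})^2}{x^2y},\qquad y'=\frac{t(1+y)}{xy^2}
\]
show that $p_1\mapsto p_6(qt)$, $p_6(t)\mapsto p_3(qt)$ and $p_3(t)\mapsto p_0$. Thus the three remaining centres on the two sides correspond to each other, and $\Phi$ lifts to $\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:painleve}]
The group generated by $\Phi^8$ acts freely and properly discontinuously on $\mathcal S$, because it does so on $\C^*$. The quotient is a compact threefold $X$ with a submersion $f\colon X\to E$ whose fibres are the $S_t$. The image $B_i$ of $\mathcal D_i$ is a $\mP^1$-bundle over $E$, and $C_i:=B_i\cap B_{i+1}$ is a section of $f$. Put $B:=\sum B_i$.

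The form $\frac{dx}{x}\wedge\frac{dy}{y}\wedge\frac{dt}{t}$ is $\Phi$-invariant. Its divisor on $\mathcal S$ is $-\sum\mathcal D_i$, since each centre of the blow-up lies on exactly one boundary component. Hence $-K_X\cong\cO_X(B)$.

The divisor $B$ has degree $-2+2=0$ on the fibres of $B_i\to E$. Therefore $\cO_X(B)|_{B_i}$ is the pull-back of a line bundle on $E$. Restricting to the sections $C_i$ shows that this line bundle $M$ does not depend on $i$. Writing $(C^2)_{B_i}$ for the self-intersection of a curve in $B_i$, we find
\begin{align*}
8\deg M=\sum_iB\cdot C_i&=\sum_i\Big((C_i^2)_{B_{i+1}}+(C_i^2)_{B_i}\Big)\\
&=\sum_i\Big((C_{i-1}^2)_{B_i}+(C_i^2)_{B_i}\Big)=0,
\end{align*}
because two disjoint sections of a ruled surface have opposite self-intersections. So $M$ has a flat Hermitian metric.

Now let $s\colon W\to X$ be a holomorphic map from a compact manifold. If $s(W)\not\subseteq B$, then $s^*\cO_X(B)$ has a non-zero section. Otherwise $s(W)$ lies in some $B_i$, and $s^*\cO_X(B)$ is a pull-back of $M$. In both cases it is pseudo-effective. By Proposition \ref{prop:paun}, $-K_X$ is nef.

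Finally, suppose that $f$ is trivial over a small disc around $t_0$. We obtain isomorphisms $S_{t_0}\to S_t$ which induce parallel transport on cohomology. They therefore respect the classes of the eight boundary curves and of the four exceptional curves. These curves have negative self-intersection, so the curves themselves are respected. Each isomorphism thus descends to an automorphism of $\overline S$ which preserves every $D_i$, and such an automorphism multiplies $x$ and $y$ by constants. It fixes $p_0$ and $p_1$, so it is the identity. But it also sends $p_3(t_0)$ to $p_3(t)$, which is impossible for $t\neq t_0$.
\end{proof}

\end{document}
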